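# One sine wave suffices: a short proof of the minimax theorem for noisy quantum homodyne tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lounici, Meziani and Peyré proved minimax lower bounds, in $L^2$ and in sup-norm, for estimating a Wigner function from noisy homodyne data. They also showed that a kernel estimator is optimal in sup-norm up to a logarithmic factor. We derive both lower bounds from one pair of hypotheses: a Gaussian density $G(q,p)$ and its perturbation $G(q,p)(1+\varepsilon\sin Tq)$. Quantum positivity and the likelihood ratio both come from one identity for Gaussian conditioning. We also give a short proof of the upper bound. As a complement, we close the logarithmic gap. The exact sup-norm rate contains a power of $\log\log n$, which corrects the originally stated upper bound.

## 1. Setting and results

### 1.1 The model

Write $e_\phi=(\cos\phi,\sin\phi)$ and $\widetilde f(w)=\int e^{iw\cdot z}f(z)\,dz$. A *Wigner function* is a function $W$ on $\mathbb R^2$ with
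$$\widetilde W(w)=\operatorname{Tr}\big(\rho\,e^{i(w_1\mathbf Q+w_2\mathbf P)}\big).$$
Here $\rho$ is a positive operator of trace one on $L^2(\mathbb R)$, and $\mathbf Q,\mathbf P$ are position and momentum. By linearity, mixtures of Wigner functions are Wigner functions.

We observe $n$ independent copies of a pair $(Z,\Phi)$ with law $P_W$. The angle $\Phi$ is uniform on $[0,\pi]$, and
$$\mathbb E[e^{itZ}\mid\Phi=\phi]=\widetilde W(te_\phi)\,e^{-\gamma t^2}.\tag{1}$$
The noise level $\gamma\ge0$ is known. For $\beta,L>0$ and $0<r\le2$, let $\mathcal A(\beta,r,L)$ be the set of Wigner functions with
$$\|W\|_{\beta,r}^2:=\frac1{4\pi^2}\int|\widetilde W(w)|^2e^{2\beta|w|^r}dw\le L .$$
Put
$$\alpha=\frac{\beta}{2(\beta+\gamma)},\qquad R_{n,p}=\inf_{\widehat W}\ \sup_{W\in\mathcal A(\beta,2,L)}\mathbb E\|\widehat W-W\|_p .$$

The kernel estimator of [BGA], with bandwidth $1/T$, is
$$\widehat W_T(z)=\frac1n\sum_{i=1}^nK_T(z\cdot e_{\Phi_i}-Z_i),\qquad K_T(x)=\frac1{4\pi}\int_{-T}^T|t|e^{\gamma t^2}e^{-itx}dt .$$
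Define $T_*$ and $v_n(r)$ by
$$\gamma T_*^2+\beta T_*^r=\tfrac12\log n,\qquad v_n(r)=T_*^{1-r/2}e^{-\beta T_*^r}.$$
In particular $v_n(2)=n^{-\alpha}$. Throughout, $n$ is large, and the positive constants $c,C$ depend only on $\beta,\gamma,r,L$.

### 1.2 Previous results

Butucea, Guţă and Artiles [BGA] found the pointwise minimax rate for $r<2$, and a nearly minimax rate for $r=2$. Guţă and Artiles [GA] treated noiseless data with $r=1$.

The main result of Lounici, Meziani and Peyré [LMP] concerns global risks. It has two parts.

- **Lower bounds** (their Theorem 2). For $0\le\gamma<1/4$ and $r=2$, the minimax squared $L^2$ risk is at least $cn^{-2\alpha}$, and $R_{n,\infty}\ge cn^{-\alpha}(\log n)^{-3/2}$.
- **Upper bound** (their Theorem 1). The sup-norm risk of $\widehat W_{T_*}$ is stated to be at most $Cv_n(r)$.

They conclude that the estimator is minimax up to a logarithmic factor, and they give an adaptive version. The 2018 journal version also announces optimality up to a logarithmic factor. All theorem numbers and corrections here refer to the arXiv text.

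Their lower bound starts from a heavy-tailed state of [BGA] and three lemmas about it. It adds about $\sqrt{\log n}$ perturbations supported on Fourier annuli. Positivity is treated with pattern functions, a Laguerre estimate from [ABM] and an infinite Gershgorin theorem. The divergences need tail bounds and a weighted Plancherel argument. The sup-norm needs a second family of hypotheses and Struve functions. Their upper bound uses a Littlewood–Paley decomposition, a Besov embedding and an entropy bound for functions of finite quadratic variation. I know of no simpler proof in the literature.

### 1.3 What is new

The main contribution is a short proof of the following two theorems. It uses none of the tools just listed, and no lemma from [LMP], [BGA] or [ABM].

**Theorem 1 (lower bounds).** For all $\gamma\ge0$ and $\beta,L>0$,
$$R_{n,2}\ge c\,n^{-\alpha},\qquad R_{n,\infty}\ge c\,n^{-\alpha}(\log n)^{-1/2}.$$

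By Jensen's inequality, the first bound implies the squared $L^2$ bound of [LMP]. The second improves their sup-norm bound by a factor $\log n$.

**Theorem 2 (upper bound).** For all $\gamma\ge0$, $T\ge1$ and $W\in\mathcal A(\beta,r,L)$,
$$\mathbb E\|\widehat W_T-W\|_\infty\le C\,T^{1-r/2}e^{-\beta T^r}+C\,K_T(0)\sqrt{\frac{\log(eT)}n}.\tag{2}$$
For $\gamma>0$ and $r<2$, the risk of $\widehat W_{T_*}$ is therefore at most $Cv_n(r)$. For $r=2$ and every $\gamma\geq0$, the estimator $\widehat W_{T_*}$ is minimax up to a logarithmic factor.

Sections 2 and 3 contain the complete proofs. The last two sections are complements. Section 5 treats adaptation, and Section 4 proves the following new result by averaging the same sine waves over directions.

**Theorem 3 (exact rate).** For all $\gamma,\beta,L>0$,
$$c\Big(\frac{\log\log n}{n}\Big)^{\alpha}\le R_{n,\infty}\le C\Big(\frac{\log\log n}{n}\Big)^{\alpha}.$$
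The lower bound also holds for $\gamma=0$.

**Necessary corrections.** Theorems 1 and 2 give the printed statements of [LMP] except in three places where those statements are false.

1. Their sup-norm lower bound is printed for the *squared* norm. This is a misprint. Their proof concerns the unsquared norm, and the squared version contradicts (7) and Lemma 2 below.
2. For $r=2$, Theorem 3 shows that no estimator has risk $O(n^{-\alpha})$. Their Proposition 2 omits a factor $\sqrt{\log(eT)}$. Its proof applies a covering bound $(A/\epsilon)^v$ as if it were $(AU/\epsilon)^v$, where the envelope $U$ is of order $1/T$.
3. Their upper bound requires $\gamma>0$, and its proof divides by $\gamma$. For $\gamma=0$ we have $K_T(x)=T^2K_1(Tx)$. At a fixed Gaussian state, $\widehat W_{T_*}(0)$ then fluctuates on the scale $\sqrt{T_*^3/n}$, which is much larger than $v_n(r)$.

**Credit.** Gaussians modulated by a sine wave appear in quantum learning theory as the "three-peak" channels of Oh et al. [O+] and the three-peak states of Coroi and Oh [CO]. They are used there to prove lower bounds exponential in the number of modes. Here we use such states in one mode, take their width equal to their frequency, and realise them as mixtures of squeezed states. An iterated logarithm in sup-norm estimation of supersmooth densities appears in Lounici and Nickl [LN].

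### 1.4 Textbook facts used

- **Divergences** [T, Ch. 2]. We have $2\,\mathrm{TV}(P^n,Q^n)^2\le \mathrm{KL}(P^n,Q^n)\le n\chi^2(P,Q)$.
- **The VC inequality** [V, §8.3]. Let $\nu_n$ be the empirical measure of $n$ i.i.d. points minus their law. For a countable class of sets of VC dimension $d$, we have $\mathbb E\sup_S|\nu_n(S)|\le C\sqrt{d/n}$, with $C$ absolute.
- **Bounded differences** [M]. Let $F$ be a function of $n$ independent variables that changes by at most $2/n$ when one variable is changed. Then $\mathbb P(F>\mathbb EF+\sqrt{2x/n})\le e^{-x}$.
- **Fano's inequality** [T, Ch. 2]. If $\mathrm{KL}(Q_j,Q_0)\le\kappa$ for $1\le j\le M$, then every test between $Q_1,\dots,Q_M$ has average error probability at least $1-(\kappa+\log2)/\log M$.

Theorem 1 needs only the first fact, and inequality (2) needs only the second.

## 2. The lower bounds

Let $T^2\ge\max(1,8\beta,2\gamma)$. For $z=(q,p)$, put
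$$G(z)=\frac{e^{-|z|^2/(2T^2)}}{2\pi T^2},\qquad V(z)=G(z)\sin(Tq).$$
We use a radial profile and an angular profile:
$$g(t)=e^{-T^2(t-T)^2/4},\qquad \omega(\phi)=e^{-T^4\sin^2\phi/4}.$$
They satisfy
$$\int_0^\infty g(t)^2e^{2\beta t^2}t\,dt\le Ce^{2\beta T^2},\qquad \int_0^\pi\omega^2\le\int_0^\pi\omega\le CT^{-2}.\tag{3}$$
Indeed, the substitution $t=T+s/T$ bounds the first integral by $e^{2\beta T^2}\int_{\mathbb R}e^{-s^2/4+4\beta s}(1+|s|)\,ds$. For the second, use $\sin\phi\ge2\phi/\pi$ on $[0,\pi/2]$.

**Lemma 1.** Let $|\varepsilon|\le1/2$.

(a) $G+\varepsilon V$ is a Wigner function.

(b) $dP_{G+\varepsilon V}/dP_G=1+\varepsilon\ell$, where $|\ell(y,\phi)|\le Ce^{-\gamma T^2}\omega(\phi)$ for all $y,\phi$.

(c) $|\widetilde V(te_\phi)|\le g(t)\,\omega(\phi)$ for all $t\ge0$ and all $\phi$.

*Proof.* We use one observation twice. Let $(S,Y)$ be a centred Gaussian vector. If its law is reweighted by $1+\varepsilon\sin S$, then the law of $Y$ is reweighted by $1+\varepsilon\,\mathbb E[\sin S\mid Y]$. If $S$ given $Y$ is $N(m,\tau^2)$, then
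$$\mathbb E[\sin S\mid Y]=e^{-\tau^2/2}\sin m.\tag{4}$$

(a) The squeezed state $\psi_a(x)=(2T^2/\pi)^{1/4}e^{-T^2(x-a)^2}$ has
$$\widetilde W_{\psi_a}(w)=\int e^{iw_1x}\psi_a(x-\tfrac{w_2}2)\psi_a(x+\tfrac{w_2}2)\,dx=e^{iaw_1-w_1^2/(8T^2)-T^2w_2^2/2}.$$
So $W_{\psi_a}$ is the normal density with mean $(a,0)$ and covariance $\operatorname{diag}(\frac1{4T^2},T^2)$.

Draw $U\sim N(0,\sigma^2)$ with $\sigma^2=T^2-\frac1{4T^2}$, and then draw $X=(X_1,X_2)$ from $W_{\psi_U}$. The vector $X$ has density $G$. Given $X$, the variable $S=T^3U/\sigma^2$ is normal with
$$m=TX_1,\qquad \tau^2=\frac{T^6}{\sigma^2}-T^4=\frac{T^2}{4\sigma^2}\le\frac13 .$$
Reweight the law of $U$ by $1+\varepsilon e^{\tau^2/2}\sin S$, which is positive and has mean one. By (4), the density of $X$ becomes $G+\varepsilon V$. This density is thus a mixture of the Wigner functions $W_{\psi_a}$.

(b) Suppose $W$ is a probability density. Then (1) says that, given $\Phi=\phi$, the variable $Z$ has the law of $X\cdot e_\phi+\sqrt{2\gamma}\,\xi$, where $X\sim W$ and $\xi\sim N(0,1)$ are independent. Hence $\ell=\mathbb E_G[\sin(TX_1)\mid Z,\Phi]$. Under $G$, the conditional variance of $TX_1$ is
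$$\tau^2=T^4-\frac{T^6\cos^2\phi}{T^2+2\gamma}=\frac{T^4(2\gamma+T^2\sin^2\phi)}{T^2+2\gamma}\ge2\gamma(T^2-2\gamma)+\tfrac12T^4\sin^2\phi .$$
By (4), $|\ell|\le e^{-\tau^2/2}\le e^{2\gamma^2}e^{-\gamma T^2}\omega(\phi)$.

(c) We have $\widetilde G(w)=e^{-T^2|w|^2/2}$ and $2i\widetilde V(w)=\widetilde G(w+Te_0)-\widetilde G(w-Te_0)$. For $w=te_\phi$, each distance $|w\pm Te_0|$ is at least $|t-T|$ and at least $T|\sin\phi|$. Its square is therefore at least $\frac12(t-T)^2+\frac12T^2\sin^2\phi$, which gives the claim. ∎

**Proof of Theorem 1.** For a small constant $\delta>0$, take
$$T^2=\frac{\log n}{2(\beta+\gamma)},\qquad \varepsilon=\delta Te^{-\beta T^2}=\delta Tn^{-\alpha},\qquad W_0=G,\qquad W_1=G+\varepsilon V .$$

*Both hypotheses lie in the class.* They are Wigner functions by Lemma 1(a). A Gaussian integral, Lemma 1(c) and (3) give
$$\|G\|_{\beta,2}^2=\frac1{4\pi(T^2-2\beta)}\to0,\qquad \|\varepsilon V\|_{\beta,2}^2\le C\varepsilon^2T^{-2}e^{2\beta T^2}=C\delta^2 .\tag{5}$$
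So $W_0,W_1\in\mathcal A(\beta,2,L)$ if $\delta$ is small.

*They are hard to distinguish.* By Lemma 1(b) and (3),
$$n\chi^2(P_{W_1},P_{W_0})=n\varepsilon^2\,\mathbb E_G\ell^2\le Cn\varepsilon^2T^{-2}e^{-2\gamma T^2}=C\delta^2 .$$
So $\mathrm{TV}(P_{W_1}^n,P_{W_0}^n)\le1/2$ if $\delta$ is small.

*They are far apart.* Direct computation gives
$$\|V\|_2^2=\frac{1-e^{-T^4}}{8\pi T^2},\qquad \|V\|_\infty\ge G\big(\tfrac{\pi}{2T},0\big)\ge cT^{-2}.\tag{6}$$

We conclude by Le Cam's argument. Every estimator satisfies $\|\widehat W-W_0\|_p+\|\widehat W-W_1\|_p\ge\varepsilon\|V\|_p$. Integrate this against $\min(P_{W_0}^n,P_{W_1}^n)$, a measure of mass at least $1/2$, to get $R_{n,p}\ge\varepsilon\|V\|_p/4$. By (6), this is at least $cn^{-\alpha}$ for $p=2$ and at least $cn^{-\alpha}/T$ for $p=\infty$. ∎

## 3. The upper bound

By (1) and polar coordinates,
$$\mathbb E\widehat W_T(z)=\frac1{4\pi^2}\int_{|w|\le T}\widetilde W(w)e^{-iw\cdot z}dw.$$
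For $W\in\mathcal A(\beta,r,L)$ and $T\geq1$, Cauchy–Schwarz gives
$$\|\mathbb E\widehat W_T-W\|_\infty\le b(T):=\Big(\frac L{2\pi}\int_T^\infty te^{-2\beta t^r}dt\Big)^{1/2}\le CT^{1-r/2}e^{-\beta T^r}.\tag{7}$$
The last step follows from the substitution $t^r=T^r+s$.

For the random part, we slice the kernel into level sets.

**Lemma 2.** Let $T\ge1$ and $F=\|\widehat W_T-\mathbb E\widehat W_T\|_\infty/K_T(0)$. With $C$ depending only on $\gamma$,
$$\mathbb EF\le C\sqrt{\log(eT)/n},\qquad \mathbb P\big(F>\mathbb EF+\sqrt{2x/n}\big)\le e^{-x}\quad(x>0).$$

*Proof.* The function $k=K_T/K_T(0)$ is the characteristic function of an even probability density $f$ on $[-T,T]$, and $f\le f(T)\le\gamma T+1/T$. Hence
$$|k|\le1,\qquad |k'|\le T,\qquad \int k^2=2\pi\int f^2\le CT.$$
Since $|k|\le1$, the tail bound is the bounded differences inequality.

Let $N(u)$ be the number of solutions of $k(x)=u$ (Banach's indicatrix). Changing variables on each interval where the analytic function $k$ is monotone gives
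$$\int_{-1}^1u^2N(u)\,du=\int_{\mathbb R}k^2|k'|\le CT^2.\tag{8}$$
In particular $N(u)$ is finite for almost every $u$.

Fix such a $u$, and consider the sets
$$S_{z,u}=\{(y,\phi):k(z\cdot e_\phi-y)>u\},\qquad z\in\mathbb R^2.$$
Given $d$ points $(y_i,\phi_i)$, the equations $k(z\cdot e_{\phi_i}-y_i)=u$ define at most $dN(u)$ lines in the $z$-plane. These lines partition the plane into at most $2(dN(u))^2+1$ vertices, edges and cells. On each piece, the set of indices $i$ with $(y_i,\phi_i)\in S_{z,u}$ is constant. Shattering the points therefore requires $2^d\le2(dN(u))^2+1$. So the VC dimension is at most $C\log(2+N(u))$.

By continuity, the supremum defining $F$ may be restricted to $z\in\mathbb Q^2$. Since $k+1=\int_{-1}^1\mathbf 1\{k>u\}\,du$, the VC inequality gives
$$\mathbb EF\le\int_{-1}^1\mathbb E\sup_{z\in\mathbb Q^2}|\nu_n(S_{z,u})|\,du\le\frac C{\sqrt n}\int_{-1}^1\sqrt{\log(2+N(u))}\,du .$$
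Finally, Jensen's inequality and (8) give
$$\int_{-1}^1\log(2+N(u))\,du=4+\int_{-1}^1\log\big(u^2(2+N(u))\big)du\le C\log(eT).$$
Cauchy–Schwarz completes the proof. ∎

**Proof of Theorem 2.** Inequality (2) follows from (7) and Lemma 2.

If $\gamma>0$, then $K_T(0)\le e^{\gamma T^2}/(4\pi\gamma)$. At $T=T_*$, the second term of (2) is then at most $Ce^{-\beta T_*^r}\sqrt{\log(eT_*)}$. This is $O(v_n(r))$ for $r<2$, and $O(n^{-\alpha}\sqrt{\log\log n})$ for $r=2$.

If $\gamma=0$ and $r=2$, then $K_T(0)=T^2/(4\pi)$, which costs a further factor $\log n$. In both cases with $r=2$, Theorem 1 gives optimality up to a logarithmic factor. ∎

## 4. Complement: the exact sup-norm rate

For $1\le\lambda\le\log n$, define $T=T(\lambda)$ by $e^{2(\beta+\gamma)T^2}=n/\lambda$. Then
$$e^{-\beta T^2}=e^{\gamma T^2}\sqrt{\lambda/n}=(\lambda/n)^\alpha .\tag{9}$$
Taking $\lambda=\log\log n$ in (2) proves the upper bound of Theorem 3.

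For the lower bound, we superpose sine waves so that they reinforce one another at a chosen point. A rotation of a Wigner function is a Wigner function, since it corresponds to a unitary phase shift of $\rho$. So Lemma 1 holds for $G(z)\sin(Tz\cdot e_\theta)$ in place of $V$, with $\omega(\phi-\theta)$ in place of $\omega(\phi)$.

The function $J(x)=\frac1\pi\int_0^\pi\cos(x\cos\theta)\,d\theta$ tends to zero at infinity, by the Riemann–Lebesgue lemma. Fix $D>0$ such that $|J(x)|\le1/6$ for $|x|\ge D$. Let $M=\lfloor T\rfloor$, $\varepsilon=\delta T^2e^{-\beta T^2}$ and $W_0=G$. For $1\le j\le M$, set
$$z_j=\Big(\frac{jD}T,0\Big),\qquad H_j(z)=\frac1\pi\int_0^\pi\sin(Tz_j\cdot e_\theta)\sin(Tz\cdot e_\theta)\,d\theta,\qquad W_j=G\,(1+\varepsilon H_j).$$

By Lemma 1(a), each $W_j$ is a mixture of Wigner functions. By (3), averaging parts (b) and (c) over $\theta$ replaces $\omega$ by $CT^{-2}$. Therefore
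$$\|W_j-G\|_{\beta,2}^2\le C\varepsilon^2T^{-4}e^{2\beta T^2}=C\delta^2,\qquad n\chi^2(P_{W_j},P_G)\le Cn\varepsilon^2T^{-4}e^{-2\gamma T^2}=C\delta^2\lambda .\tag{10}$$
In particular, all the $W_j$ lie in $\mathcal A(\beta,2,L)$ if $\delta$ is small.

Next,
$$H_j(z_i)=\tfrac12\big[J((i-j)D)-J((i+j)D)\big].$$
This is at least $5/12$ if $i=j$, and at most $1/6$ otherwise. Since $|z_i|\le D$, we have $G(z_i)\ge cT^{-2}$. Hence
$$\|W_i-W_j\|_\infty\ge c\,\varepsilon T^{-2}=c\,\delta(\lambda/n)^\alpha=:2\Delta\qquad(0\le i<j\le M).\tag{11}$$

Now take $\lambda=\log\log n$, so that $\lambda\sim2\log M$. For small $\delta$, (10) gives $\mathrm{KL}(P_{W_j}^n,P_G^n)\le\frac14\log M$. Given an estimator $\widehat W$, apply Fano's inequality to the test that selects the nearest of $W_1,\dots,W_M$. For some $j$, the event $\|\widehat W-W_j\|_\infty\ge\Delta$ has probability at least $1/2$ under $W_j$. So $R_{n,\infty}\ge\Delta/2$, which proves Theorem 3. ∎

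## 5. Complement: adaptation

Lemma 2 also gives the adaptation results of [LMP], in corrected form. The selection argument is the standard one of Goldenshluger and Lepski [GL], also used in [LMP]. Part (c) follows the method of Brown and Low [BL].

Let $\gamma>0$, $x>0$ and $1\le T_1<\dots<T_M$. With $\kappa=\kappa(\gamma)$ large, put
$$s_m=\kappa e^{\gamma T_m^2}\sqrt{\frac{x+\log(eMT_m)}n},\qquad \mathcal L(m)=\max_{j\ge m}\big(\|\widehat W_{T_m}-\widehat W_{T_j}\|_\infty-2s_j\big)_++2s_m .$$
Let $\hat m$ minimise $\mathcal L$, and set $\widehat W^{\rm ad}=\widehat W_{T_{\hat m}}$. This rule does not use $\beta$, $r$ or $L$.

**Theorem 4.**

(a) For $W\in\mathcal A(\beta,r,L)$, with probability at least $1-e^{-x}$,
$$\|\widehat W^{\rm ad}-W\|_\infty\le5\min_m\big(b(T_m)+s_m\big).$$

(b) Take $T_m=\sqrt m$, $M=\lfloor\log n/(2\gamma)\rfloor$ and $x=\log n$. The sup-norm risk of $\widehat W^{\rm ad}$ over $\mathcal A(\beta,r,L)$ is $O(v_n(r))$ for $r<2$, and $O((\log n/n)^\alpha)$ for $r=2$.

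(c) The logarithm in (b) is necessary. Suppose an estimator has sup-norm risk $O(n^{-\alpha'})$ over some class $\mathcal A(\beta',2,L')$, where $\alpha'>\alpha$. Then its risk over $\mathcal A(\beta,2,L)$ is at least a positive constant times $(\log n/n)^\alpha$.

The oracle inequality in [LMP, Theorem 3] has $\log(eM)$ in place of $\log(eMT_m)$. The two are comparable whenever $T_M$ is at most a fixed power of $M$, as it is for their grid. For bounded $M$, the probability bound at the end of Section 4 shows that $\log T_m$ cannot be dropped.

*Proof.* (a) By (7), Lemma 2 and a union bound, with probability at least $1-e^{-x}$ we have $\|\widehat W_{T_m}-W\|_\infty\le b(T_m)+s_m$ for all $m$. Since $b$ decreases and $s_m$ increases, on this event $\mathcal L(m)\le2b(T_m)+2s_m$. The definition of $\mathcal L$ also gives
$$\|\widehat W^{\rm ad}-\widehat W_{T_m}\|_\infty\le\mathcal L(\hat m)+\mathcal L(m)\le2\mathcal L(m).$$
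The triangle inequality proves (a).

(b) The error never exceeds $K_{T_M}(0)+\|W\|_\infty\le C\sqrt n$. So the exceptional event in (a) contributes only $O(n^{-1/2})$ to the risk. Also $s_m\le Ce^{\gamma m}\sqrt{\log n/n}$.

For $r=2$, take $m=\lfloor T(\lambda)^2\rfloor$ with $\lambda=\log n$, and use (9).

For $r<2$, take $m=\lfloor T_*^2-\gamma^{-1}\log\log n\rfloor$. Then $T_*^r-m^{r/2}\to0$, so $b(T_m)\le Cv_n(r)$. Moreover $s_m\le Ce^{\gamma T_*^2}/\sqrt n\le Cv_n(r)$.

(c) Use $G$, $W_1$ and $\Delta$ from Section 4, with $\lambda=\log n$. By the first formula in (5), $G\in\mathcal A(\beta',2,L')$ for large $n$. By Markov's inequality, the event $E=\{\|\widehat W-G\|_\infty\ge\Delta\}$ satisfies $P_G^n(E)=O(n^{\alpha-\alpha'})$. For small $\delta$, Cauchy–Schwarz and (10) give
$$P_{W_1}^n(E)^2\le\big(1+\chi^2(P_{W_1},P_G)\big)^nP_G^n(E)\le n^{C\delta^2}P_G^n(E)\to0 .$$
Outside $E$, (11) gives $\|\widehat W-W_1\|_\infty\ge\Delta$. So the risk at $W_1$ is at least $\Delta/2$ for large $n$. ∎
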